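# Constant-depth deterministic quantum state preparation with an optimal number of qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every $n$-qubit state can be prepared exactly and deterministically in constant depth on a nearest-neighbour grid of $O(2^n)$ qubits, with five rounds of mid-circuit measurement. The depth, qubit count and spacetime allocation are all of optimal order. Three rounds suffice with $O(4^n)$ qubits, while one round is insufficient with any number of ancillas. On a $w\times L$ grid with $w\le L$, we find that the optimal depth is $\Theta(1+n/w+2^n/(wL))$. As an application, every $n$-qubit unitary has an exact constant-depth adaptive circuit on an optimal $O(4^n)$ qubits with unrestricted connectivity.

## I. Introduction

An algorithm that acts on amplitude-encoded data must first load those data, and the cost of loading can dominate the computation. Ancilla qubits allow much of this work to be done in parallel. For unitary circuits on $M$ fully connected qubits, the optimal depth is $\Theta(n+2^n/M)$ [1,2], and linear depth is compatible with the optimal spacetime allocation $\Theta(2^n)$ [3]. Locality is expensive: however many ancillas are available, the depth is $\Omega(2^{n/2})$ on a line and $\Omega(2^{n/3})$ on a square grid [4].

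Nmaju, Speirits and Croke [5] added measurements to the divide-and-conquer method of Araujo *et al.* [6]. They remove the ancillas with measurements that disturb only the relative phases of the data. Their protocol is deterministic, with depth $\Theta(n^2)$ and $\Theta(2^n)$ qubits.

Constant depth is also known to be possible. Rosenthal [7] achieved it with fan-out gates on $\tilde O(2^n)$ qubits, and Cao [8] gives a related construction. Zi, Nie and Sun [9] use 31 rounds of measurement and $O(n4^n)$ qubits, or 81 rounds and $O(n2^n)$ qubits. They reduce the factor $n$ to an iterated logarithm at a further cost in depth. They also conjecture that constant depth and optimal size are compatible, and ask whether their results survive on a two-dimensional grid. The recent collapse of the magic hierarchy [10] lowers the number of rounds to eight, with a polynomial increase in size.

In this paper we reach the optimal size on a grid, with fewer rounds than any of these constructions.

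| Method | Depth | Qubits | Rounds | Connectivity |
|---|---|---|---|---|
| Ref. [5] | $\Theta(n^2)$ | $\Theta(2^n)$ | grows with $n$ | unrestricted |
| Ref. [9] | $O(1)$ | $O(n2^n)$ | 81 | unrestricted |
| Refs. [7,10] | $O(1)$ | $2^{O(n)}$ | 8 | unrestricted |
| This work | $O(1)$ | $O(4^n)$ | 3 | grid |
| This work | $O(1)$ | $\Theta(2^n)$ | 5 | grid |

Several ingredients are borrowed. Trees of pre-rotated qubits appear in [6,7,11], and splitting the register in two appears in [2,3,9]. Diagonal gates are parallelised through parities as in [1,12], and Clifford circuits through teleportation [13,14]. Replacing uncomputation by a measurement and a phase correction is the idea of [5,15]. We observe that one fixed product measurement removes a whole tree, that all phase corrections can be merged into one gate, and that the circuit fits in a strip only $O(n)$ qubits wide.

After describing the method and two examples, we count its resources and prove lower bounds. We then treat grids of any shape, and answer Cao's question [8] of whether constant-depth unitary synthesis is possible with $O(4^n)$ qubits.

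## II. Preliminaries

Let $N=2^n$, and let the target be $|\psi\rangle=\sum_x\psi_x|x\rangle$ with complex amplitudes. For a bit string $p$, let $P(p)$ be the sum of $|\psi_x|^2$ over all $x$ beginning with $p$. For $|p|<n$, define $\theta_p\in[0,\pi/2]$ by
$$\sin^2\theta_p=P(p1)/P(p),$$
with $\theta_p=0$ if $P(p)=0$. Writing $|\chi(\beta)\rangle=\cos\beta|0\rangle+\sin\beta|1\rangle$, we have
$$|\psi_x|=\prod_{j=1}^n\langle x_j|\chi(\theta_{x_1\dots x_{j-1}})\rangle .\tag{1}$$

An *adaptive circuit* consists of layers of one- and two-qubit gates and computational-basis measurements, acting on qubits initialised to $|0\rangle$. Gates may depend on earlier outcomes. The depth is the number of layers, and a *round* is a layer containing measurements. As in [5,8,9], classical processing is not counted in the depth. We speak of *parity feed-forward* if outcomes control only Pauli gates, through parities.

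All preparations are exact and deterministic: every possible sequence of outcomes leaves $|\psi\rangle$ on $n$ output qubits whose positions are fixed in advance. On a grid, two-qubit gates act only on neighbours.

A *fan-out circuit* is a unitary circuit that may also use CNOT gates with many targets. Conjugating such a gate by Hadamards gives a parity gate.

A *phase layer* is a product of gates that are all diagonal after one Clifford change of basis on each qubit.

## III. The Load-and-Read Method

Divide the output register into $b$ consecutive blocks. Suppose the earlier blocks hold $\sum_u c_u|u\rangle$ and the next block has $m$ qubits. We introduce a binary tree of $2^m-1$ ancillas, labelled by the strings $v$ with $|v|<m$, and apply two phase layers.

**Load.** Controlled on $u$, apply $e^{-i\theta_{uv}Y}$ to each tree qubit $v$. This gate is diagonal in the $Z$ basis of $u$ and the $Y$ basis of the tree. For the first block, $u$ is empty and only single-qubit rotations are needed.

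**Read.** A basis state $z$ of the tree defines a path from the root, which moves from $v$ to $vz_v$. We write the resulting string $y$ into the block. To do so, each node $v$ flips output bit $|v|+1$ if its ancestors direct the path to $v$ and $z_v=1$. These gates are diagonal in the $Z$ basis of the tree and the $X$ basis of the block. Each acts on $|v|+2\le m+1$ qubits.

The path equals $y$ exactly when $z_v=y_{|v|+1}$ for the $m$ proper prefixes $v$ of $y$. The other bits of $z$ are unconstrained. The state after reading is therefore
$$\sum_{u,y}c_u\,a(y|u)\,|u\rangle|y\rangle\bigotimes_v|\chi(\beta_v(u,y))\rangle ,\tag{2}$$
where $a(y|u)=\prod_j\langle y_j|\chi(\theta_{uy_1\dots y_{j-1}})\rangle$ and
$$\beta_v(u,y)=\begin{cases}\frac{\pi}{2}\,y_{|v|+1}&\text{if $v$ is a prefix of $y$},\\ \theta_{uv}&\text{otherwise.}\end{cases}\tag{3}$$
The amplitudes are the ones we want, but the tree is still entangled with the data.

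## IV. Disentangling Measurement

### A. Tree Register Measurement

Every tree qubit in Eq. (2) is in a real state, and the $Y$ basis is unbiased with respect to all real states. Explicitly, for $|s\rangle=(|0\rangle+is|1\rangle)/\sqrt2$ with $s=\pm1$,
$$\langle s|\chi(\beta)\rangle=e^{-is\beta}/\sqrt2 .$$
We measure all tree qubits in this basis simultaneously. The outcomes $s_v$ are uniformly random, and the data are left in the state
$$\sum_{u,y}c_u\,a(y|u)\,e^{-i\Phi(u,y)}|u\rangle|y\rangle,\qquad \Phi(u,y)=\sum_vs_v\,\beta_v(u,y).\tag{4}$$
In contrast to [5], no measurement basis depends on the target or on another outcome.

### B. The Load-and-Read Method with Disentanglement

Equation (4) holds for arbitrary coefficients $c_u$, so the phases need not be corrected before the next block. We load, read and measure each block in turn. By Eq. (1), the result is
$$\sum_x|\psi_x|\,e^{-i\Phi_{\rm tot}(x)}|x\rangle,$$
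where $\Phi_{\rm tot}$ is the sum of the known functions $\Phi$ from the $b$ blocks. One diagonal gate,
$$|x\rangle\mapsto e^{i(\arg\psi_x+\Phi_{\rm tot}(x))}|x\rangle,\tag{5}$$
then produces $|\psi\rangle$ for every outcome. Apart from the initial single-qubit rotations, the protocol consists of $2b$ phase layers.

### C. A Version with Fixed Angles

The angles in Eq. (5) depend on the outcomes. To avoid this, we can *unload* a tree by applying $e^{i\beta_v(u,y)Y}$ to each node, which returns it to $|0\rangle$. For the first block, this gate involves only node $v$ and $|v|+1$ output qubits. With $b=1$ there are then two phase layers: the read, followed by the unload together with the phases $\arg\psi_x$.

For a second block we use flags, as in [3,11]. During the read, node $v$ also computes a bit $f_v$, equal to 1 if $v$ is on the path, and the bit $g_v=f_vz_v$. Then $\beta_v=(1-f_v)\theta_{uv}+g_v\pi/2$. Both flags are functions of $y$, so they can be cleared afterwards by gates diagonal in their $X$ basis. This gives five phase layers:

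1. Read the first tree.
2. Unload the first tree and load the second.
3. Read the second tree and set the flags.
4. Unload the second tree.
5. Clear the flags and apply the phases $\arg\psi_x$.

## V. Worked Example States

### A. Dense State

Take the example of [5], with probabilities
$$(0.04,\ 0.13,\ 0.16,\ 0.20,\ 0.07,\ 0.09,\ 0.20,\ 0.11),$$
and use blocks of one and two qubits. The first tree is a single qubit with $\sin^2\theta_\emptyset=0.47$. The second has nodes $\emptyset,0,1$. Their values of $\sin^2\theta_{uv}$ are $(36/53,\,13/17,\,20/36)$ for $u=0$ and $(31/47,\,9/16,\,11/31)$ for $u=1$.

The output $011$ has squared amplitude $0.53\cdot\frac{36}{53}\cdot\frac{20}{36}=0.20$. It leaves the first tree in $|0\rangle$ and the second in $|1\rangle|\chi(\theta_{00})\rangle|1\rangle$. Equation (5) therefore gives this term the phase $\frac\pi2(s_\emptyset+s_1)+s_0\theta_{00}$, where the outcomes are those of the second tree.

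### B. W State

For the three-qubit W state we use one block. The nonzero angles are $\theta_\emptyset=\arcsin(1/\sqrt3)$, $\theta_0=\pi/4$ and $\theta_{00}=\pi/2$. After the tree is measured, the state is proportional to
$$|001\rangle+e^{-is_0\pi/2}|010\rangle+e^{-i(s_\emptyset\pi/2+s_0\pi/4)}|100\rangle .$$
Each term has a different qubit excited, so single-qubit gates correct the phases.

## VI. Resource Requirements

### A. Circuit Depth and Number of Qubits

We lay out the circuit on a *strip* of $h\times\ell$ cells, where $h\le n$ is a power of two and each cell holds a constant number of qubits.

A *step* is a Clifford circuit with a bounded number of layers. Each layer contains single-qubit Clifford gates, or fan-out and parity gates whose qubits lie along paths of cells. Each cell may lie on a bounded number of these paths.

The strip is divided into *stations* of $h\times\ell'$ cells, with $\ell'\ge3n$. The first $\lceil3n/h\rceil$ columns of each station contain $3n$ numbered slots, one per cell. Each output, tree or flag qubit is stored in a slot of one station, and we call the slot number its *track*.

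A phase layer is *admissible* if its gates are assigned to stations so that two conditions hold:

- Each qubit is stored and used within an interval of stations.
- Qubits on the same track have disjoint intervals.

The following two lemmas are proved in Appendix A.

**Lemma 1.** *An admissible phase layer involving at most $k$ qubits per station can be implemented with $O(n/h+2^k/(h\ell'))$ steps and layers of single-qubit rotations. Its work qubits return to $|0\rangle$ on every input. If $h>n/2$ and $h\ell'\ge2^{k+1}$, the implementation has the form $E^{-1}RE$, where $E$ is one step and $R$ is one layer of rotations.*

**Lemma 2.** *There is a constant $c$ with the following property. On any $w\times L$ grid with $w\ge h$, $L\ge ch$ and $wL\ge4ch\ell$, a step followed by single-qubit Pauli measurements can be performed in constant depth and one round. The result is correct up to a Pauli operator given by parities of the outcomes.*

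Let $m=\lceil n/b\rceil$. Take the last block to have $m$ qubits and the others at most $m$, and use $2^m$ stations. Each output qubit has its own track and is stored in the first station. Each level of each tree has its own track, and the flags use two more.

We assign the nodes of each tree to stations in pre-order, and each station performs the gates of its nodes. A tree qubit is used only by its own node and that node's descendants, which are consecutive in pre-order. Nodes on the same level have disjoint sets of descendants. All the layers are therefore admissible. For the diagonal gate on the $n$ outputs, we treat the whole strip as one station.

**Theorem 1.** *There is a constant $C$ such that every $n$-qubit state can be prepared in depth $O(1)$ on any $w\times L$ grid with $n\le w\le L$, using*

*(a) five rounds if $wL\ge C2^n$;*

*(b) three rounds if $wL\ge C4^n$.*

*With parity feed-forward, six rounds suffice in (a) and three in (b).*

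*Proof.* The case $n=1$ is trivial. Otherwise choose $h>n/2$, with $b=2$ for (a) and $b=1$ for (b). Every station then involves at most $m+3$ qubits in each layer. The last part of Lemma 1 applies to all layers once $\ell'\ge\max(3n,2^{m+4}/h)$ and $h\ell\ge2^{n+1}$. This needs
$$h\ell=O\big(2^m(2^m+n^2)\big)$$
cells, which is $O(2^n)$ in (a) and $O(4^n)$ in (b). For large enough $C$, the grid meets the conditions of Lemma 2.

The step $E^{-1}$ that ends one phase layer merges with the step $E$ that begins the next. Thus $r$ phase layers give $r+1$ steps, separated by single-qubit gates. Each step takes one round, and its Pauli error is corrected before the next rotations. Each tree is measured at the end of the step that completes its read, so all outcomes are known before the rotations for Eq. (5). Since $r=2b$, we need $2b+1$ rounds.

The versions in Sec. IV C have $r=5$ and $r=2$. Where two operations are listed in one layer, they use the same bases and run together on separate work qubits. Only Pauli corrections then depend on outcomes. ∎

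For even $n$, we can also count the rotations in the five-round protocol. The two loads use $(2^m-1)(1+2^m)=N-1$. Each read uses at most $\sum_{j<m}2^j2^{j+2}=\frac43(N-1)$, and Eq. (5) uses $N-1$. The total is at most $\frac{14}{3}(N-1)$, and all other gates are Clifford.

### B. Spacetime Allocation

The spacetime allocation [3] is at most depth times qubit count, so it is $O(2^n)$ in Theorem 1(a). The usual parameter count, adapted to measurements as in [8], shows that this is optimal for any connectivity.

Fix a possible outcome sequence in which $g$ gates are applied. Project the ancillas onto a basis state of nonzero amplitude. The resulting vector is proportional to $|\psi\rangle$ and is a polynomial function of the gate entries. For each of the countably many circuit layouts, the multiples of such vectors form a smooth image of a manifold of dimension at most $16g+2$. This image has measure zero in $\mathbb C^N$ unless $16g+2\ge2N$. Almost every state therefore requires
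$$g\ge(N-1)/8 .\tag{6}$$
In particular, constant depth requires $\Omega(2^n)$ qubits.

### C. Number of Rounds

Lower bounds for a Clifford circuit followed by a shallow circuit were proved by Parham [16]. The following bound allows non-Clifford gates on both sides of the measurement. It is proved in Appendix B.

**Theorem 2.** *Fix $d$ and let $n$ be sufficiently large. Almost no $n$-qubit state can be prepared by a depth-$d$ circuit, one measurement of all ancillas, and an outcome-dependent depth-$d$ circuit on the outputs. This holds for any number of ancillas, any connectivity and any classical processing.*

For constant-depth protocols whose last correction acts only on the outputs, the minimum number of rounds is therefore two or three.

### D. Classical Computational Cost

Consider the five-round protocol. The angles $\theta_p$ take $O(N)$ arithmetic operations. The rotation angles in Lemma 1 are Walsh coefficients, which take $O(nN)$ operations in total.

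During the run, the Pauli corrections take $O(N)$ operations. For each $u$, we evaluate $\sum_vs_v\theta_{uv}$ once and then accumulate the changes due to Eq. (3) down the tree. This gives all values of $\Phi_{\rm tot}$ in $O(N)$ operations, and one Walsh transform gives the final angles.

The total is $O(n2^n)$, compared with $O(n^22^n)$ in [5]. Part of this cost is paid in every run. In the version of Sec. IV C, only parities are computed during the run.

## VII. Trading Depth for Qubits

Lemma 1 also applies when the strip is too short or too narrow for constant depth.

**Theorem 3.** *Let $w\le L$ and $wL\ge n$. The optimal worst-case depth for adaptive preparation of an $n$-qubit state on a $w\times L$ grid is*
$$\Theta\!\left(1+\frac nw+\frac{2^n}{wL}\right).$$

*Proof.* Equation (6) gives the lower bound $\Omega(2^n/(wL))$.

Next, order the qubits column by column, with $w$ qubits per column, and cut after the $\lfloor n/2\rfloor$-th output. At most $w+1$ edges cross the cut. A gate on one of them multiplies the Schmidt rank by at most four, and measurements cannot increase it. A generic target has Schmidt rank $2^{\lfloor n/2\rfloor}$, so the depth is at least $\lfloor n/2\rfloor/(2w+2)$.

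For the upper bound, we use the result of [4] that a unitary circuit on a line of $M\ge n$ qubits prepares any state in depth $O(2^{n/2}+2^n/M)$. The grid contains a line through all its qubits. This settles the case $wL\le2^{n/2}$, and also all bounded $n$.

Otherwise, take $b=3$. Let $h$ be the largest power of two not exceeding $\min(w,n)$, and let $\ell=\lfloor wL/(4ch)\rfloor$. For large $n$ we have $L\ge2^{n/4}\ge ch$ and $\ell'=\lfloor\ell/2^m\rfloor\ge3n$. Each station involves at most $n-m+1$ qubits in a load or read. By Lemmas 1 and 2, each of the six phase layers has depth $O(n/h+2^n/(h\ell))$, as required. ∎

On a line of $M$ qubits, measurements thus reduce the optimal depth from $\Theta(2^{n/2}+2^n/M)$ to $\Theta(n+2^n/M)$. A line of $O(2^n/n)$ qubits matches the best depth of a fully connected unitary circuit. Theorem 3 also shows that the width $\Omega(n)$ in Theorem 1 is necessary.

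## VIII. From States to Unitaries

Every unitary can be implemented in constant depth with fan-out [8,17]. Cao's exact construction uses $O(n4^n\log n)$ qubits, against a lower bound of $\Omega(4^n)$, and he asks whether the gap can be closed [8]. Yuan, Zi and Zhang [18] obtain size $O(4^n)$ for ordinary circuits of depth $O(n)$. Combining their treatment of small matrix entries with our state preparation closes the gap at constant depth.

**Theorem 4.** *With unrestricted connectivity, every $n$-qubit unitary has an exact constant-depth fan-out circuit on $O(4^n)$ qubits that returns all ancillas to $|0\rangle$. The same bounds hold for adaptive circuits with parity feed-forward.*

The proof is in Appendix C.

## IX. Conclusion

We have given a deterministic preparation method that has constant depth and optimal size, uses only nearest-neighbour gates, and needs five rounds of measurement. It attains the optimal depth on every rectangular grid, and it leads to constant-depth unitary synthesis with an optimal number of qubits.

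The analysis assumes noiseless gates with continuous angles, and the constants hidden in the layout have not been optimised. We do not know whether two rounds suffice for every state, or whether $O(2^n)$ qubits can be reached with fewer than five. It is also open whether Theorem 4 holds on a grid.

## Appendix A: Layout of a Phase Layer

*Proof of Lemma 1.* After the change of basis, each station must apply a gate $\exp(i\sum_S\gamma_SZ^S)$, where $S$ ranges over subsets of its $k'\le k$ bits. It suffices to compute the parity of each $S$ into a work qubit, apply $e^{i\gamma_SZ}$ to it, and uncompute.

*1. Deliver the bits.* Take the columns of slots one at a time. The tracks in such a column occupy different rows, and qubits on one track have disjoint intervals. One layer of fan-outs along the rows therefore copies all these qubits to the stations that need them. This takes $O(n/h)$ steps in total.

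*2. Compute row and column parities.* Split a station's bits into sets $I_1,I_2,I_3$, with
$$|I_1|=\min(k',\log_2h),\qquad |I_2|=\min(k'-|I_1|,\lfloor\log_2\ell'\rfloor).$$
Label $2^{|I_1|}$ rows by the subsets of $I_1$, and $2^{|I_2|}$ columns by the subsets of $I_2$. Again take one column of slots at a time.

- Fan out each of its $I_2$ bits along its row. Each labelled column adds the bits it needs to an accumulator with a parity gate. Undo the fan-outs.
- If it contains the $j$-th bit of $I_1$, fan that bit out along its row and down column $j$. Each labelled row adds the bits it needs to an accumulator. Undo the fan-outs.

These operations take $O(n/h)$ steps in total. Finally, fan out each accumulator along its row or column.

*3. Rotate.* For each subset of $I_3$ in turn, compute its parity and fan it out to every cell, using a path that snakes through the station. Each cell in a labelled row and column adds its row and column parities to this bit. It then applies the corresponding rotation, and these additions and fan-outs are undone. Every $S$ occurs exactly once. The number of repetitions is $2^{|I_3|}\le\max(1,2^{k+1}/(h\ell'))$.

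*4. Uncompute* parts 2 and 1.

If $h\ell'\ge2^{k+1}$, then $I_3$ is empty and there is one layer of rotations. If also $h>n/2$, everything before that layer forms one step. ∎

*Proof of Lemma 2.* Let a cell be $c$ consecutive qubits in a row. Cut the grid into bands of height $h$, and run the strip along successive bands in alternating directions. The available length is $\lfloor w/h\rfloor\lfloor L/c\rfloor\ge\ell$. At each turn, connect row $i$ to row $i$ of the next band by a path through the $i$-th column of cells from the end. Each cell lies on boundedly many of these connections, so a step remains a step.

A fan-out or parity gate is a CNOT circuit in which one qubit travels along the path and back. After inserting identity gates, a step is therefore a Clifford circuit with boundedly many gates per cell. Consecutive gates on a qubit lie in equal or adjacent cells.

We now use gate teleportation [13]. Replace every wire between consecutive gates by a Bell pair, apply all the gates simultaneously, and perform all the connecting Bell measurements in one round. This implements the circuit with a known Pauli operator inserted on each wire. These operators commute through to a Pauli operator on the outputs. It can only flip the results of final Pauli measurements, so those can be made in the same round.

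Each cell uses a bounded number of qubits, which fixes $c$. Gates between adjacent cells take constant depth using swaps. Measured qubits are reset by conditional $X$ gates. ∎

## Appendix B: One Round Is Not Enough

Let $\mathcal F(K,k,d)$ be the set of $n$-qubit operators $\sum_{j=1}^KL_jW_j$. Here each $W_j$ is a unitary circuit of depth at most $d$, and the $L_j$ are arbitrary operators on a common set of at most $k$ qubits.

**Lemma 3.** *There is $\varepsilon(K,k,d)>0$, independent of $n$, such that every nonzero element of $\mathcal F(K,k,d)$ has rank at least $\varepsilon2^n$.*

*Proof.* We use induction on $K$. For $K=1$ the rank is at least $2^{n-k}$.

For $K>1$, multiply on the right by $W_K^\dagger$. This gives an operator of the same rank,
$$Q=L_K+\sum_{j<K}L_jW_j',$$
where each $W'_j$ has depth at most $2d$. If $Q$ commutes with every single-qubit Pauli operator outside the common set, it is supported on that set and has rank at least $2^{n-k}$. Otherwise, for some such Pauli operator $\sigma$,
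$$0\ne[Q,\sigma]=\sum_{j<K}L_j\big(W_j'\sigma W_j'^\dagger-\sigma\big)W_j' .$$
Each bracket acts on at most $4^d$ qubits, so $[Q,\sigma]\in\mathcal F(K-1,k+K4^d,2d)$. The claim follows from $\operatorname{rank}[Q,\sigma]\le2\operatorname{rank}Q$. ∎

*Proof of Theorem 2.* Suppose the protocol prepares $|\psi\rangle$. Let $U$ be its first circuit, and let $W_\mu$ be the inverse of its correction for outcome $\mu$. Then
$$U|0\rangle=A|\psi\rangle,\qquad A=\sum_\mu c_\mu|\mu\rangle\otimes W_\mu,$$
where $\sum_\mu|c_\mu|^2=1$. Thus $A$ is an isometry.

The operators $S_i=UZ_iU^\dagger$ each act on at most $k=2^d$ qubits. Their common $+1$ eigenspace is spanned by $U|0\rangle$. The image of $A$ has dimension $N>1$, so $(S_i-I)A\ne0$ for some $i$. Hence, for some $\mu$,
$$Q=\langle\mu|(S_i-I)A=\sum_{\mu'}c_{\mu'}\langle\mu|(S_i-I)|\mu'\rangle\,W_{\mu'}$$
is nonzero, although $Q|\psi\rangle=0$. Only strings $\mu'$ that agree with $\mu$ outside the support of $S_i$ contribute. Therefore $Q\in\mathcal F(2^k,k,d)$, however many ancillas there are.

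For fixed $d$, this family is a semialgebraic set of dimension $O(n)$. By Lemma 3, the kernel of each nonzero member has real dimension at most $2(1-\varepsilon)N$. The union of these kernels is a semialgebraic cone of dimension at most $O(n)+2(1-\varepsilon)N$. For large $n$ this is less than $2N$, so its unit vectors have measure zero. ∎

## Appendix C: Proof of Theorem 4

All circuits in this appendix are constant-depth fan-out circuits. They can be inverted or controlled with constant overhead [8]. The *block* of a circuit is the operator obtained by fixing all work qubits to $|0\rangle$ at input and output.

We call a work qubit *scratch* if the subroutine using it restores it to $|0\rangle$ on every input, and *live* otherwise. A reflection about the all-zero work state, applied between subroutines, need only involve the live qubits.

### 1. Ingredients

**(i)** Any $j$-qubit state can be prepared on $O(2^j)$ qubits, with all work qubits ending in $|0\rangle$ and only $O(2^{j/2})$ of them live. This is the two-block circuit of Sec. IV C, implemented by Lemma 1. Its only live work qubits are the trees and flags.

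**(ii)** An AND of $j$ bits, and hence a reflection on $j$ qubits, needs $O(j\log j)$ scratch qubits [19]. Any unitary on $j$ qubits needs $2^{O(j)}$ scratch qubits [8, Theorem 1].

**(iii)** Let $M=4\cdot2^n$. Implementing $U$ reduces, by single-qubit gates, to implementing a real symmetric $M\times M$ matrix $S$ with $S^2=I$ and $\operatorname{tr}S=0$ [8,17].

Take $M$ registers, called modes, with values $\xi_a\in\{-K/2,\dots,K/2-1\}$, where $K=2^q\ge16$. Let $F$ be the Fourier transform on every mode, and let
$$D|\xi\rangle=\exp\Big(\frac{i\pi}{K}\sum_{a,j}S_{aj}\xi_a\xi_j\Big)|\xi\rangle .$$
There are orthonormal one-mode states $u_0,u_1$ with the following property [8, Lemma S2]. Let $J$ map $|a\rangle$ to the product state with $u_1$ in mode $a$ and $u_0$ elsewhere. Then, for absolute constants $C_0,c_0>0$ and $K\ge C_0\log(M+1)$,
$$\|DFDFDJ+iJS\|\le C_0M(M+\sqrt K)e^{-c_0K}.\tag{7}$$

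**(iv)** Suppose a circuit has a block within $1/M$ of $S$ in operator norm. Residual repair [8, Theorem 2 and its proof] then implements $S$ exactly and restores all work qubits. It uses a constant number of controlled calls to this circuit, to the preparation of one state on $2\log_2M$ qubits, and to their inverses. It also uses $O(\log M)$ other gates in constant depth, and two reflections about the all-zero work state.

### 2. Reduction to the Diagonal Gate

By (ii), we may assume that $n$ is large. Choose $K=\Theta(n)$ so that the bound in Eq. (7) is at most $1/(2M)$.

To implement $J$, write the one-hot encoding of $a$ into the modes using $M$ equality tests, clear $a$ with parity gates, and apply a $q$-qubit unitary to each mode. By (ii), this circuit and $F$ use $M\operatorname{poly}(n)$ qubits.

Below we construct a circuit whose block is within $o(1/M)$ of $D$. It has $O(M^2)$ qubits, of which $O(M^{2-1/16})$ are live. Use it for the three factors $D$ in $iJ^\dagger DFDFDJ$, with fresh live qubits each time. The resulting block is within $1/M$ of $S$.

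Now apply (iv). By (i), the state preparation costs $O(M^2)$ qubits, with $O(M)$ live. By (ii), the reflections cost $o(M^2)$. This proves the fan-out statement. Replacing each fan-out by the teleportation in Appendix A proves the adaptive statement.

### 3. Implementing the Diagonal Gate

Following [18], we separate large and small entries and group the small entries of each row.

Since $\sum S_{aj}^2=M$, at most $M^{3/2}$ entries exceed $M^{-1/4}$ in modulus. Their phases are applied exactly and in parallel to copies of the modes, using $M^{3/2}\operatorname{poly}(n)$ scratch qubits.

Let $S'$ contain the remaining entries. Let $\rho=2^{16t}$ be the largest number of this form not exceeding $M^{1/16}$. Divide the columns into groups of size $g=\rho^2=\Theta(M^{1/8})$. For each row $a$ and group $G$, we must apply $e^{i\varphi}$, where
$$\varphi=\frac\pi K\,\xi_a\sum_{j\in G}S'_{aj}\xi_j,\qquad |\varphi|\le\lambda:=\frac\pi4KgM^{-1/4}=O(nM^{-1/8}).$$

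For each pair $(a,G)$, perform the following operations.

1. By (i), prepare an index register with amplitudes $M^{1/4}g^{-1/2}S'_{aj}$ on $|j\rangle|0\rangle$. Put the remaining norm on a state whose last qubit is $|1\rangle$.
2. Look up $\xi_j$, rotate a fresh qubit to have amplitude $4\xi_a\xi_j/K^2$ on $|0\rangle$, and undo the look-up.
3. Apply Hadamards to the index.

The block of this circuit is
$$\sum_{j\in G}M^{1/4}g^{-1}S'_{aj}\,\frac{4\xi_a\xi_j}{K^2}=\frac{\varphi}{\lambda}.$$
To control it, we need not control the look-up, which cancels against its inverse when the rotation is off.

We next use the truncated Taylor series method [20]. Select $r\in\{0,\dots,31\}$ with weight $\lambda^r/(2\,r!)$, and apply $r$ copies of the circuit on fresh registers, together with the phase $i^r$. The weights sum to at most one, and the unused weight flips a flag. Unpreparing the selector gives a circuit $V$ with block $\tau/2$, where
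$$\tau=\sum_{r=0}^{31}\frac{(i\varphi)^r}{r!}.$$
If $R$ reflects about the zero state of this pair's live qubits, then $-VRV^\dagger RV$ has block
$$\tau(3-|\tau|^2)/2=e^{i\varphi}+O(\lambda^{32}).$$

Different pairs have separate live qubits and use the modes only as controls. They therefore run in parallel on copies of the modes, and their blocks multiply. The total error is $O(M^2\lambda^{32})=o(1/M)$.

Excluding look-ups, each pair uses $O(g)$ qubits, of which $O(\sqrt g)$ are live. There are $M^2/g$ pairs, giving $O(M^2)$ qubits with $O(M^{2-1/16})$ live.

### 4. Sharing the Look-ups

Performing the look-ups separately would cost $O(qM^2)$ qubits. However, all $M$ rows consult the same table for a given $G$, and they do so at the same times.

Write each index as $j=(j',j'')$, with each part taking $\rho$ values, and compute the one-hot encodings of both parts. For one of the $q$ bit positions, arrange the corresponding bits of the $\xi_j$ in a $\rho\times\rho$ matrix $T$. Stack the encodings of $j'$ from $\rho$ different rows into a matrix $H$. Over $\mathbb F_2$, each row of $HT$ is the requested row of $T$. Its inner product with the encoding of $j''$ is the requested bit. Apart from the matrix products, this costs $\rho\operatorname{poly}(n)=o(g)$ qubits per pair.

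Strassen's identity [21], taken to the tensor power $16t$, computes $HT$ with $7^{16t}$ ANDs and three linear maps. Each map is the $16t$-th Kronecker power of a fixed matrix with at most seven rows and seven columns. We apply it in 16 stages, each acting on $t$ tensor factors.

A stage has at most $7^{16t}$ outputs, each a parity of at most $7^t$ inputs. Fan-out and parity gates therefore compute the product in constant depth on $O(7^{17t})$ qubits. Since $7^{17}<8^{16}$, this is $O(\rho^{3-\delta})$ for a constant $\delta>0$. We copy out the result and reverse the computation, so these qubits are scratch.

The products for all groups together use
$$O\!\left(\frac Mg\cdot\frac{M}{\rho}\cdot q\,\rho^{3-\delta}\right)=O(M^2q\rho^{-\delta})=o(M^2)$$
qubits, which completes the proof. ∎
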